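\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rd}[1]{\lfloor #1\rceil}

\title[Conjugate algebraic numbers of arbitrary degree]{Joint distribution of conjugate algebraic numbers: uniformity in the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

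\begin{document}

\begin{abstract}
We count tuples of conjugate algebraic numbers of degree $n$ and weighted $l_p$-height at most $Q$, without fixing the degree. For fixed $n$, G\"otze, Koleda and Zaporozhets showed that the limit density of such tuples is a correlation function of the zeros of a random polynomial. We prove that, for $1\le p\le\infty$ and weights with bounded ratios, this law holds for all $n\ge3$ at once. The error is $O(1/H)$, where $H=Q(n+1)^{-1/p}$ is the size of a typical coefficient, multiplied by the volume and perimeter of the test set in a natural metric. In particular, for the na\"{\i}ve height no relation between $n$ and $Q$ is needed. Both the error term and the range $H\to\infty$ are optimal. We also show that a random integer polynomial of height at most $Q$ is reducible with probability $O(1/H)$, uniformly in the degree.
\end{abstract}

\maketitle

\section{Introduction}

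How large must the height be, compared with the degree, before algebraic numbers follow their limit distribution? G\"otze, Koleda and Zaporozhets~\cite{GKZ} ordered the algebraic numbers of a fixed degree $n$ by a weighted $l_p$-height. They found the limit density of tuples of conjugates, together with a rate of convergence whose constant depends on $n$.

Their argument replaces the number of integer points in a region of $\R^{n+1}$ by its volume. In high dimension this is not possible. For integer $Q$ the cube $[-Q,Q]^{n+1}$ contains $(2Q+1)^{n+1}$ integer points, which is far more than its volume once $n/Q\to\infty$. The classical estimates for the number of reducible polynomials also depend on $n$.

We show that the distribution law survives nevertheless, and with the same rate. It is enough that a typical coefficient of the minimal polynomial be large. The degree is {\it arbitrary} throughout the paper.

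Section~\ref{s2} fixes the notation. The main theorem and its optimality are stated in Section~\ref{s3}. Section~\ref{s4} formulates the two results on random polynomials from which it follows. The proofs occupy Sections~\ref{s5}--\ref{s7}.

\section{Basic definitions}\label{s2}

Fix $1\le p\le\infty$, $K\ge1$ and integers $k,l\ge0$ with $\nu:=k+2l\ge1$. The degree $n\ge\max(3,\nu)$ and the weights $w_0,\dots,w_n\in[1,K]$ are arbitrary. The positive constants $c,C$, and those implied by $O$, $\ll$, $\asymp$, depend only on $p,K,k,l$ and on parameters declared to be fixed. They never depend on $n$, $Q$ or $\bw$.

We identify $f(z)=f_0+\dots+f_nz^n$ with its coefficient vector, write $|f|$ for its Euclidean norm, and put
\[
l_{p,\bw}[f]:=\Big(\sum_j|w_jf_j|^p\Big)^{1/p},\qquad l_{\infty,\bw}[f]:=\max_j|w_jf_j|.
\]
If $f_n=0$, we regard $\infty$ as a zero of $f$. Let $\I(Q)$ be the set of integer polynomials of degree at most $n$ with $l_{p,\bw}[f]\le Q$, and let
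\[
H:=Q\,(n+1)^{-1/p}.
\]
We always assume that $H\ge H_0$, where $H_0=H_0(p,K,k,l)$ is sufficiently large. An integer polynomial is \emph{degenerate} if it has degree less than $n$ or is reducible over $\mathbb Q$.

For a Borel set $B\subset\R^k\times\C_+^l$ let $N_B(f)$ be the number of ordered tuples $(\bx,\bz)\in B$ of distinct zeros of $f$, with $N_B(0):=0$. The number of tuples in $B$ of conjugate algebraic numbers of degree $n$ and height at most $Q$ is
\[
\Phi(Q,B):=\frac12\sum N_B(f),
\]
the sum being over the primitive non-degenerate $f\in\I(Q)$.

Let $a$ be uniformly distributed on $\I(Q)$, and let $\xi$ be uniformly distributed on the real ball $\{l_{p,\bw}\le Q\}$. Put
\[
P(z):=\sum_ja_jz^j,\qquad G(z):=\sum_j\xi_jz^j.
\]
It is shown in~\cite{GKZ} that $\E N_B(G)=\int_B\rho$. Here $\rho=\rho_{p,\bw,k,l}$ is the mixed $(k,l)$-correlation function of the zeros of $\sum\eta_jz^j/w_j$, where the $\eta_j$ are i.i.d.\ with density proportional to $e^{-|t|^p}$ (uniform on $[-1,1]$ if $p=\infty$). An explicit formula for $\rho$ is given there as well.

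For large $n$ the zeros accumulate at the unit circle, and sets have to be measured accordingly. Equip the Riemann sphere $\widehat\C$ with the metric
\[
\frac{|dz|}{(1+|z|^2)\,\tau(z)},\qquad \tau(z):=\frac1n+\frac{\big||z|-1\big|}{|z|+1}.
\]
It is invariant under $z\mapsto1/z$ and $z\mapsto\bar z$. The sphere has area $\asymp n$, and $\widehat\R=\R\cup\{\infty\}$ has length $\asymp\log n$. On products we use the maximum of the distances.

\begin{definition}
Let $\kappa(B)$ be the infimum of the numbers $\kappa\ge1$ with the following two properties. The set $B$ is covered by at most $\kappa$ balls of radius $1$. For every $0<\delta\le1$, the boundary $\partial B$ of $B$ in $\widehat\R^k\times\widehat\C^l$ is covered by at most $\kappa\delta^{1-\nu}$ balls of radius $\delta$.
\end{definition}

\begin{remark}\label{rem}
If the boundary of $B$ is of Lipschitz class $(M,L)$, as in~\cite{GKZ}, then $\kappa(B)$ is bounded in terms of $n,M,L$. If $B$ is a box, or any semialgebraic set of fixed complexity, then $\kappa(B)\ll n^l(\log n)^k$. Indeed, the whole space is covered by that many balls of small fixed radius. In each of them, after rescaling, $\partial B$ lies on a hypersurface of bounded degree, whose $\delta$-neighbourhood has volume $O(\delta)$ by~\cite{Wo}.
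\end{remark}

\section{Distribution of algebraic numbers}\label{s3}

\begin{theorem}\label{main}
For all $n\ge\max(3,\nu)$, all $H\ge H_0$ and every Borel set $B\subset\R^k\times\C_+^l$,
\begin{equation}\label{eq-main}
\Phi(Q,B)=\frac{\#\I(Q)}{2\zeta(n+1)}\left(\int_B\rho+O\Big(\frac{\kappa(B)}{H}\Big)\right).
\end{equation}
The implied constant and $H_0$ depend only on $p,K,k,l$.
\end{theorem}

For fixed $n$, the number $\#\I(Q)$ equals the volume of the ball up to a factor $1+O(1/Q)$, and any weight vector can be rescaled to lie in some $[1,K]^{n+1}$. Hence Theorem~\ref{main} contains the rate $O(1/Q)$ of~\cite{GKZ} for $p\ge1$ and $n\ge3$.

For the na\"{\i}ve height we have $\int_\R\rho_{\infty,\mathbf1,1,0}\sim\frac2\pi\log n$ by~\cite{Kac}. With Remark~\ref{rem} this gives the following.

\begin{corollary}
Let $p=\infty$, $\bw=\mathbf1$, $(k,l)=(1,0)$. For all $n\ge3$, all $Q$ exceeding an absolute constant, and all intervals $B\subset\R$,
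\[
\left|\frac{\Phi(Q,B)}{\Phi(Q,\R)}-\frac{\int_B\rho}{\int_\R\rho}\right|\le\frac CQ
\]
with an absolute constant $C$.
\end{corollary}

The error term in~\eqref{eq-main} cannot be reduced.

\begin{theorem}\label{sharp}
The $O$-term in~\eqref{eq-main} is at most $-c\,\kappa(B)/H$ in each of the following cases:
\begin{enumerate}
\item[(i)] $p$ is arbitrary, $(k,l)=(0,1)$, $B=\C_+$ and $n\ge H^2$;
\item[(ii)] $p=\infty$, $(k,l)=(1,0)$, $B=(0,\frac1{Q+1})$ and $n\ge3$ is arbitrary.
\end{enumerate}
\end{theorem}

In case (i) both $\int_B\rho$ and $\kappa(B)$ are of order $n$. So the condition $H\to\infty$ is also necessary for~\eqref{eq-main} to be an asymptotic formula.

For the na\"{\i}ve height and fixed degree, the limit density was found in~\cite{Ko} for real numbers, in~\cite{GKZ1} for complex numbers, and in~\cite{GKZ2} for real tuples. For the Mahler measure, the total number of algebraic numbers of fixed degree was determined in~\cite{MV}, and error terms explicit in the degree were given in~\cite{GG}. We know of no earlier version of the distribution law that is uniform in $n$. Our theorem does not cover $p<1$, and it is not uniform for weights with unbounded ratios, such as those of the Bombieri norm.

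\section{Zeros and factors of random polynomials}\label{s4}

Theorem~\ref{main} rests on two statements about the discrete random polynomial $P$. The first compares its zeros with those of $G$.

\begin{theorem}\label{zeros}
We have
\[
\E N_B(P)=\int_B\rho+O\Big(\frac{\kappa(B)}H\Big),\qquad \E[N_B(P);\,P\text{ is degenerate}]\ll\frac{\kappa(B)}H.
\]
\end{theorem}

The universality theorems of Tao and Vu~\cite{TV} compare correlation functions for different laws of independent coefficients near the unit circle as $n\to\infty$. Here the small parameter is $1/H$, the zeros may lie anywhere, and for $p<\infty$ the coefficients are dependent.

The second statement makes the classical count of reducible polynomials~\cite{vdW,Ku} uniform in the degree.

\begin{theorem}\label{red}
The probability that $P$ is degenerate is $O(1/H)$. More precisely, outside an event of probability $O(H^{-5/4})$, a degenerate $P$ vanishes at a point $u/v\in\mathbb Q\cup\{\infty\}$, in lowest terms, of height $h:=\max(|u|,|v|)\le H$. For each such point the probability of vanishing there is $O(H^{-1}h^{-3})$.
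\end{theorem}

Irreducibility in large degree has been studied by Konyagin~\cite{Kon}, Breuillard and Varj\'u~\cite{BV}, and Bary-Soroker, Koukoulopoulos and Kozma~\cite{BKK}, and Kogler~\cite{Kog} has recently settled the case of $0,1$ coefficients. For monic polynomials with coefficients in $[-H,H]$ and non-zero constant term, the bound of~\cite{BKK} is $n^{-c}$, provided $H$ and $n$ are large and $n\ge(\log H)^3$. We follow Konyagin's idea of counting the possible factors by their Mahler measure. Counts of this kind go back to~\cite{DK,CV}; the one we need is Lemma~\ref{mahler}.

\section{Proof of Theorem~\ref{red}}\label{s5}

\subsection{Methods of Proof: Integer Points in High Dimension}

Let $p<\infty$. For a vector $x$ indexed by a set $J\subset\{0,\dots,n\}$ put $S(x):=\sum_{j\in J}|w_jx_j|^p$, and let
\[
F_\gamma^J(s):=\sum_{x\in\Z^J,\ S(x)\le s}(s-S(x))^\gamma,\qquad F^\emptyset_\gamma(s):=s^\gamma .
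\]
These sums need not be close to the corresponding integrals, but they are almost homogeneous in $s$.

\begin{lemma}\label{reg}
Fix either $\gamma=0$ and $e=1$, or $\gamma\ge1$ and $e=2$. Let $m=|J|\ge1$, and let $h:=(s/m)^{1/p}$ be sufficiently large. Then for $0\le u\le\frac12$,
\begin{equation}\label{ratio}
\frac{F^J_\gamma((1-u)s)}{F^J_\gamma(s)}=(1-u)^{m/p+\gamma}\exp O\big(h^{-e}(1+mu)\big).
\end{equation}
Moreover, for fixed $\beta\ge0$ and $j\in J$,
\begin{equation}\label{crude}
F^J_\beta(s)\asymp h^{p\beta}F_0^J(s),\qquad F_0^J(s)\gg hF_0^{J\setminus j}(s).
\end{equation}
\end{lemma}

\begin{proof}
Put $y=|w_jx|^p$, and consider the function of $x\in\R$ equal to
\[
y(t-y)^\gamma-\frac{(t-y)^{\gamma+1}}{p(\gamma+1)}
\]
for $y\le t$ and to zero elsewhere. It is a multiple of the derivative of $x(t-y)_+^{\gamma+1}$, so its integral vanishes. Its sum over $\Z$ is therefore bounded by its total variation and, if $\gamma\ge1$, also by that of its derivative. Thus the sum is $O(t^\beta)$, where $\beta=1$ if $\gamma=0$, and $\beta=\gamma+1-1/p$ if $\gamma\ge1$. Summing over the other coordinates and over $j$ gives
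\begin{equation}\label{euler}
sF^J_\gamma-\Big(1+\frac m{p(\gamma+1)}\Big)F^J_{\gamma+1}\ll\sum_{j\in J}F_\beta^{J\setminus j}.
\end{equation}
Suppose that the right-hand side is $O(h^{-e}mF^J_{\gamma+1})$. Since $(F^J_{\gamma+1})'=(\gamma+1)F^J_\gamma$, we get
\[
s(\log F^J_{\gamma+1})'=(\gamma+1+m/p)(1+O(h^{-e})).
\]
Integrating this and using~\eqref{euler} at both endpoints gives~\eqref{ratio}. It remains to verify the supposition.

Let $\gamma=0$. Choose $x$ uniformly among the points counted by $F_0^J(s)$, and put $t_j=s-S(x)+|w_jx_j|^p$ and $\sigma=F_1^J/F_0^J=\E(s-S(x))$. Given the other coordinates, $x_j$ takes $\gg t_j^{1/p}$ values. Hence $F_1^{J\setminus j}\ll F_0^J\,\E t_j^{1-1/p}$. Since $\sum_j\E t_j\le s+m\sigma$, Jensen's inequality and~\eqref{euler} give
\[
s-(1+m/p)\sigma\ll m(h^p+\sigma)^{1-1/p}.
\]
For large $h$ this forces $\sigma\asymp h^p$, and the error is $O(m\sigma/h)$, as required.

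By~\eqref{ratio} with $\gamma=0$ and monotonicity, $\P[s-S(x)\ge us]$ is $O(e^{-cmu})$ for all $u$, and is $\gg1$ for $u=1/(2m)$. This proves the first part of~\eqref{crude}. The second part follows by keeping the terms with $|w_jy|^p\le s/(2m)$ in $F_0^J(s)=\sum_yF_0^{J\setminus j}(s-|w_jy|^p)$.

Finally, for $\gamma\ge1$, \eqref{crude} gives $F^{J\setminus j}_{\gamma+1-1/p}\ll h^{-2}F^J_{\gamma+1}$.
\end{proof}

\begin{lemma}\label{basic}
Let $X$ be $a$ or $\xi$. For fixed $q$ we have $\|X_j\|_q\ll H$ and, if $p<\infty$, $\|Q^p-S(X)\|_q\ll H^p$. For every set of indices $I$ and every $y$,
\[
\P[a_I=y]\le\P[a_I=0]\le(C/H)^{|I|},
\]
and the density of $\xi_I$ is at most $(C/H)^{|I|}$.
\end{lemma}

\begin{proof}
This is clear for $p=\infty$. For $p<\infty$, Lemma~\ref{reg} gives $\P[a_j=y]\ll H^{-1}e^{-c|y/H|^p}$. The remaining claims about $a$ follow from~\eqref{crude}, whose second part is applied $|I|$ times. Rescaling and letting $Q\to\infty$ gives the claims about $\xi$.
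\end{proof}

\subsection{Polynomials of Small Mahler Measure}

Recall that the Mahler measure $M[f]$ is multiplicative and that $M[f]\le|f|$. The next proof uses outer functions as in Szeg\H{o}'s extremal problem.

\begin{lemma}\label{mahler}
For $d\ge1$ and $Y\ge1$, there are at most $(CY)^{d+1}$ integer polynomials $f$ of degree $d$ with $M[f]\le Y\sqrt{d+1}$. Here $C$ is absolute.
\end{lemma}

\begin{proof}
Reflecting the roots into the unit disc, write $|f(z)|=M[f]\prod|z-\beta_i|$ for $|z|=1$, where $|\beta_i|\le1$. Let $R=1+1/d$. Since $|z-\beta_i|\le|Rz-\beta_i|$, we have
\[
|f(e^{i\theta})|\le M[f]\,e^{U(\theta)},\qquad U(\theta):=\sum_i\log|Re^{i\theta}-\beta_i|.
\]
The mean of $U$ is $d\log R\in[0,1]$, and
\[
\int_0^{2\pi}|U''|\le\sum_i\int_0^{2\pi}\frac{R\,d\theta}{|Re^{i\theta}-\beta_i|^2}\ll d^2.
\]

Divide the circle into $3d$ equal arcs $I_j=[\theta_j,\theta_{j+1}]$, and put $\varepsilon_j=|I_j|\int_{I_j}|U''|$, so that $\sum\varepsilon_j\ll d$. On $I_j$ the function $U$ differs from its linear interpolant by at most $\varepsilon_j$. Let $u$ be the piecewise linear function with the values
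\[
u_j=\lceil U(\theta_j)+\varepsilon_{j-1}+\varepsilon_j\rceil
\]
at the points $\theta_j$. Then $u\ge U$, the mean $\bar u$ of $u$ satisfies $0\le\bar u\ll1$, and $\sum|u_{j+1}-2u_j+u_{j-1}|\ll d$. A periodic integer sequence is determined by its second differences and its sum. So at most $C^d$ functions $u$ occur.

Fix $u$, and let $g$ be the outer function with $|g|=e^{\bar u-u}$ on the circle and $g(0)=1$. For every $f$ leading to this $u$ we have $|fg|\ll M[f]$ on the circle. Hence the real parts of the first $d+1$ Taylor coefficients of $fg$ form a vector of length $O(Y\sqrt{d+1})$. This vector is the image of $f$ under a triangular matrix, depending only on $g$, with ones on the diagonal. Therefore the open unit cubes centred at these vectors are disjoint. They lie in a ball of radius $O(Y\sqrt{d+1})$ in $\R^{d+1}$, whose volume is at most $(CY)^{d+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{red}}

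Let $f$ be a primitive polynomial of degree $1\le d<n$. If $f\mid P$, then $a_0,\dots,a_{d-1}$ are determined by the other coefficients. So
\begin{equation}\label{div1}
\P[f\mid P]\le\P[a_0=\dots=a_{d-1}=0]\le(C/H)^d.
\end{equation}

For $d\le3$ we need a better bound. Let $h\le H$ be the na\"{\i}ve height of $f$, let $e=\min(3,n+1-d)\ge2$, and let $I=\{0,\dots,d+e-1\}$. Fix the coefficients $y$ outside $I$. Then those in $I$ are bounded by $\sigma=(Q^p-S(y))^{1/p}$, or by $\sigma=Q$ if $p=\infty$. Two multiples of $f$ with the same $y$ differ by $fg$, where $g\in\Z[z]$ has degree less than $e$, and $|fg|\gg h|g|$. So there are $O((1+\sigma/h)^e)$ such multiples. By~\eqref{crude} the average of this quantity over $y$ is $O((H/h)^e)$. Hence
\begin{equation}\label{div2}
\P[f\mid P]\ll(H/h)^e\,\P[a_I=0]\ll H^{-d}h^{-e}.
\end{equation}
For $d=1$ we have $e=3$. Together with $\P[a_n=0]\ll1/H$, this proves the last claim of the theorem.

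Put $Y=H^{11/20}$. By Lemma~\ref{basic}, $|a|\le Y^2\sqrt{n+1}$ outside an event of probability $O(H^{-2})$. Suppose that this holds and that $P=f_1f_2$ has degree $n$, with integer factors of degrees $d_1,d_2\ge1$. Then
\[
M[f_1]M[f_2]\le Y^2\sqrt{(d_1+1)(d_2+1)}.
\]
So $P$ has a primitive factor $f$ of some degree $1\le d<n$ with $M[f]\le Y\sqrt{d+1}$.

By Lemma~\ref{mahler} and~\eqref{div1}, the degrees $d\ge4$ contribute probability at most
\[
\sum_{d\ge4}(CY)^{d+1}(C/H)^d\ll Y^5H^{-4}=H^{-5/4}.
\]
For $d\le3$ the factor has na\"{\i}ve height $h\ll Y$. By~\eqref{div2}, each of the degrees $d=2,3$ contributes $O(\sum_{h\ll Y}h^{d-2}H^{-d})=O(H^{-5/4})$. For $d=1$ the polynomial $P$ has a rational zero of height at most $H$. Since $O(h)$ rational points have height $h$, these zeros have total probability $O(1/H)$. \qed

\section{Proof of Theorem~\ref{zeros}}\label{s6}

\subsection{Preliminaries}

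For $|z_D|\le1$ put $\tau_D=\tau(z_D)$. The \emph{cell} with centre $z_D$ is the disc $D=\{|z-z_D|\le\tau_D/1000\}$, and
\[
\|f\|_D:=\tau_D^{1/2}\max_{|z-z_D|\le\tau_D/10}|f(z)|,\qquad \|f\|'_D:=\tau_D^{1/2}\max_{|z-z_D|\le\tau_D/100}|f(z)|.
\]
For $|z_D|>1$ these objects are defined through the substitution $z\mapsto1/z$, $f\mapsto z^nf(1/z)$. It preserves all our hypotheses, so in local arguments we may assume $|z_D|\le1$. For a family $\mathcal D$ of cells, $\|f\|_{\mathcal D}$ and $\|f\|'_{\mathcal D}$ denote the maxima over $D\in\mathcal D$. Let $N_D(f)$ be the number of zeros in $D$ counted with multiplicity, with $N_D(0):=n$.

For $|z-z_D|\le\tau_D/5$ we have $\tau(z)\asymp\tau_D$ and $|z|\le1-\frac45\tau_D+\frac1n$. Hence $v=(\tau_D^{1/2}z^j)_{j=0}^n$ satisfies
\begin{equation}\label{adm}
|v|\ll1,\qquad |v_j|\ll n^{-1/2}\quad\text{for } n/4\le j\le3n/4.
\end{equation}
By Cauchy's formula, $\|f\|_D$ is bounded by a constant times an average of $|\langle f,v\rangle|$ over such vectors. In particular $\|f\|_D\ll|f|$.

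For a tuple $Z=(z_1,\dots,z_r)$ in $\widehat\C$ with $r\le n+1$, let $V_Z$ be the space of polynomials of degree at most $n$ that vanish on $Z$, with multiplicities. It has codimension $r$. If $Z$ is invariant under conjugation up to order, then $V_Z$ is the complexification of a real subspace.

\begin{lemma}\label{interp}
Let $r$ be fixed, and let the points of $Z$ lie in cells of $\mathcal D$. Then $\dist(f,V_Z)\ll\|f\|'_{\mathcal D}$. If $f\in V_{Z'}$ and each $z_i'$ is within distance $\delta$ of $z_i$, then $\dist(f,V_Z)\ll\delta\|f\|'_{\mathcal D}$.
\end{lemma}

\begin{proof}
We construct polynomials $e_i$ with $|e_i|\ll1$ and numbers $c_i$ such that $f^{(i)}=f-\sum_{j\le i}c_je_j$ vanishes on $z_1,\dots,z_i$. At step $i$ we may assume that $z_i\in D$ with $|z_D|\le1$. Write $\tau=\tau_D$. Let $\lambda_j(z)=z-z_j$ if $|z_j|\le2$, and $\lambda_j(z)=1-z/z_j$ otherwise. Put
\[
\Pi=\prod_{j<i}\lambda_j,\qquad d_j=\tau+|\lambda_j(z_i)|,\qquad d=\prod_{j<i}d_j.
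\]
Write $z_i=|z_i|\omega$ with $|\omega|=1$. Let $M=\max(1,\lfloor1/(2r\tau)\rfloor)$, so that $rM\le n+1$, and set
\[
\varphi(z)=\frac1M\sum_{j<M}(z/\omega)^j,\qquad e_i=\tau^{-1/2}d^{-1}\varphi^i\,\Pi .
\]
Then $e_i$ has degree at most $n$ and vanishes on $z_1,\dots,z_{i-1}$. On the unit circle $|\varphi|\le1$ and $|(z-z_i)\varphi|\ll\tau$, so $|\varphi\lambda_j|\ll d_j$ there. The Euclidean norm of $\varphi$ is $M^{-1/2}\ll\tau^{1/2}$. Hence $|e_i|\ll1$ by Parseval's identity. Also $\varphi(z_i)\gg1$.

Choose a circle $\Gamma$ around $z_i$, of radius between $\tau/1000$ and $\tau/200$, at distance $\gg\tau$ from all the $z_j$. On $\Gamma$ we have $|\lambda_j|\asymp d_j$. The required coefficient is $c_i=(f^{(i-1)}/\Pi)(z_i)\big/(e_i/\Pi)(z_i)$, so
\[
|c_i|\ll\tau^{1/2}d\,\left|\oint_\Gamma\frac{f^{(i-1)}(z)\,dz}{(z-z_i)\Pi(z)}\right|\ll\|f\|'_{\mathcal D}+\sum_{j<i}|c_j|.
\]
The first claim follows by induction.

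For the second we may assume that $\delta$ is small. Replacing $z_j$ by $z_j'$ changes $\lambda_j$ on $\Gamma$ by $O(\delta\tau(z_j))=O(\delta d_j)$. So the denominator in the integral is multiplied by $1+O(\delta)$. The integral of $f$ over the new denominator vanishes, because the quotient is a polynomial. Hence $|c_i|\ll\delta\|f\|'_{\mathcal D}+\sum_{j<i}|c_j|$.
\end{proof}

\begin{lemma}\label{mom}
For $f=P$ or $f=G$ and any cell $D$, we have $\P[N_D(f)\ge t]\ll\exp(-ct^{1/6})$.
\end{lemma}

\begin{proof}
We may assume that $t$ is large and $t\le n$. Write $z_D=|z_D|\omega$ with $|\omega|=1$, and put
\[
\tau=\tau_D,\quad T=\lfloor t^{1/3}\rfloor,\quad b=\max(1,\lfloor1/(\tau T)\rfloor),\quad R=|z_D|+\tau/10,\quad z_0=Re^{-1/b}\omega .
\]
Then $bT\le n$ and $1/T\ll b\tau\ll1$, and $\theta:=|z_0|^b$ lies in $[c,\frac12]$. The Green function of the disc $|z|<R$ with pole $z_0$, at a point $\zeta\in D$, is at least
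\[
\frac{(R^2-|z_0|^2)(R^2-|\zeta|^2)}{2|R^2-\bar\zeta z_0|^2}\gg b\tau\gg\frac1T.
\]
Let $\Xi^2$ be the mean of $|f|^2$ over $|z|=R$ with respect to harmonic measure at $z_0$. The Poisson--Jensen formula gives $|f(z_0)|\le\Xi\,e^{-cN_D(f)/T}$. Since $\E\Xi^2\ll H^2/\tau\ll H^2bT$, we have $\Xi\le H\sqrt b\,e^T$ outside an event of probability $O(e^{-T})$. It therefore suffices to bound the probability that
\begin{equation}\label{small}
|f(z_0)|\le H\sqrt b\,e^{-cT^2+T}.
\end{equation}

For $0\le i<T$ let $S_i=\sum_{ib\le j<(i+1)b}f_jz_0^j$. By Chebyshev's inequality, $|S_i|\le H\sqrt b\,\theta^ie^{\sqrt T}$ for all $i$, outside an event of probability $O(e^{-\sqrt T})$.

For a small constant $c_1$, Lemma~\ref{basic} shows that, outside an event of probability $e^{-T}$, at least half of the first $bT$ coefficients exceed $c_1H$ in modulus. Then at least $T/3$ blocks contain at least $b/4$ of them. Given the moduli, the signs are independent. By the Paley--Zygmund inequality, each of these blocks has $|S_i|\gg H\sqrt b\,\theta^i$ with probability $\gg1$, independently of the others. So, outside an event of probability $O(e^{-cT})$, this lower bound holds for $\gg T$ blocks.

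Among these we select $\gg\sqrt T$ blocks with indices at least $C\sqrt T$ apart. The selection can be made in terms of the moduli $|S_i|$ only. Along it $|S_i|$ decreases by a factor of at least $3$ at each step, and stays $\gg H\sqrt b\,\theta^T$. Changing the signs of whole blocks preserves the law of $f$ and all the $|S_i|$. The values of $f(z_0)$ obtained from the selected blocks in this way are $\gg H\sqrt b\,\theta^T$ apart, so at most one of them satisfies~\eqref{small}. Hence~\eqref{small} has probability $O(e^{-c\sqrt T})$.
\end{proof}

A \emph{box event} of rank $r$ is an event
\[
E=\{|\langle\xi,v_i\rangle|\le\delta_iH\text{ for }i=1,\dots,r\},
\]
where $v_1,\dots,v_r$ are real and orthonormal. We write $|E|:=\delta_1\cdots\delta_r$.

\begin{lemma}\label{box}
For fixed $r$ and $q\ge0$, and any $v$ with $|v|\ll1$, we have $\E[|\langle\xi,v\rangle/H|^q;E]\ll|E|$.
\end{lemma}

\begin{proof}
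The vector $\xi/H$ is log-concave and symmetric. Its covariance matrix is diagonal, with entries $\asymp1$ by Lemma~\ref{basic}. So its projection to any subspace of bounded dimension has a density at most $Ce^{-c|x|}$; see~\cite[Section~5]{LV}. Apply this to the span of the $v_i$ and the real and imaginary parts of $v$.
\end{proof}

The next lemma replaces the comparison of integer points with volume. Its proof is postponed to Section~\ref{s-coup}.

\begin{lemma}\label{coup}
Fix $q,r\ge1$. One can define $\xi$, an integer vector $a'$, and an event $\G$ on which $a'\in\I(Q)$, on a single probability space, so that the following hold.
\begin{enumerate}
\item[(a)] For every function $\phi\ge0$ on $\I(Q)$,
\[
\E[\phi(a');\G]\ll\E\phi(a),\qquad \E[\phi(a');\G]=\E\phi(a)+O(H^{-1}\|\phi(a)\|_4).
\]
\item[(b)] If $\phi\ge0$ is homogeneous of degree $0$, then $\E[\phi(\xi);\G^c]\ll H^{-1}\|\phi(\xi)\|_4$.
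\item[(c)] If $v$ satisfies~\eqref{adm} and $E$ is a box event of rank at most $r$ with all $\delta_i\ge1/H$, then $\E[|\langle a'-\xi,v\rangle|^q;\G\cap E]\ll|E|$.
\end{enumerate}
\end{lemma}

We apply it with $r=\max(\nu,4)+1$ and $q=r+1$, and write $P'$ for the polynomial with coefficients $a'$. Given a family $\mathcal D$ of $O(1)$ cells, closed under conjugation, put
\[
\Lambda:=1+H^{-1}\|G\|_{\mathcal D}+\|P'-G\|_{\mathcal D},\qquad N:=1+\max_{D\in\mathcal D}\max(N_D(G),N_D(P')).
\]

\begin{lemma}\label{joint}
Let $Z$ be a conjugation-invariant tuple of $s\le r-1$ points in cells of $\mathcal D$. Let $E_Z=\{\dist(G,V_Z)\le C\Lambda\}$, with $C$ fixed. Then $\E[N^b;\G\cap E_Z]\ll H^{-s}$ for each fixed $b\ge1$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{box} and~\ref{coup}(c), $\P[\G\cap E\cap\{\Lambda\ge\lambda\}]\ll\lambda^{-q}|E|$ for every box event $E$ as in (c). Take a real orthonormal basis of $V_Z^\perp$ and split the range of $\Lambda$ dyadically. This gives $\P[\G\cap E_Z]\ll H^{-s}$.

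Suppose that $N_D(f)\ge t\ge2r$ for some $D\in\mathcal D$, where $f$ is $G$ or $P'$. Dividing $f$ by Blaschke factors of the disc $|z-z_D|<\tau_D/10$ shows that $\|f\|'_D\le2^{-t}\|f\|_D$. Let $Z_D$ consist of $r$ copies each of $z_D$ and $\bar z_D$. By Lemma~\ref{interp},
\[
\dist(G,V_{Z_D})\ll\Lambda(2^{-t}H+1).
\]
The space $V_{Z_D}^\perp$ has dimension $2r>s$, so it contains a real unit vector orthogonal to $V_Z^\perp$. Adding this vector to the basis and repeating the dyadic argument gives
\[
\P[\G\cap E_Z\cap\{N>t\}]\ll H^{-s}(2^{-t}+H^{-1}).
\]
Multiply by $t^{b-1}$ and sum over $t\le H^{1/b}$. The range $N>H^{1/b}$ contributes $O(H^{-s})$ by Lemmas~\ref{mom} and~\ref{coup}(a).
\end{proof}

\subsection{Proof of Theorem~\ref{zeros}}

Cover $\widehat\C$ by cells so that each ball of radius $1$ meets $O(1)$ of them. Make them disjoint by removing from each cell the earlier ones. Products of the resulting sets split $B$ into $O(\kappa(B))$ pieces. The boundary of the $i$-th piece is covered by $\kappa_iH^{\nu-1}$ balls of radius $1/H$, where $\kappa_i\ge1$ and $\sum\kappa_i\ll\kappa(B)$. Lemma~\ref{mom} shows in particular that
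\begin{equation}\label{mass}
\int_B\rho\ll\kappa(B).
\end{equation}
It suffices to prove both estimates for a single piece, again called $B$, with $\kappa_i$ in place of $\kappa(B)$. Let $\mathcal D$ consist of its $k+l$ cells and their conjugates.

All fixed moments of $N_B(P)$ and $N_B(G)$ are $O(1)$ by Lemma~\ref{mom}. So Lemma~\ref{coup}(a),(b) gives
\[
\E N_B(P)-\E N_B(G)=\E[N_B(P')-N_B(G);\G]+O(1/H).
\]
Let $\mathcal N$ consist of the following tuples:
\begin{itemize}
\item $(\bx,\bz,\bar\bz)$, where $(\bx,\bz)$ runs over a $2/H$-net of $\partial B$ with $O(\kappa_iH^{\nu-1})$ points;
\item $(x,x)$, where $x$ runs over a $1/H$-net of the real points of the cells, with $O(H)$ points;
\item $(z,z,\bar z,\bar z)$, where $z$ runs over a $1/H$-net of the cells, with $O(H^2)$ points.
\end{itemize}
Then $\sum_{Z\in\mathcal N}H^{-|Z|}\ll\kappa_i/H$, where $|Z|$ is the length of $Z$.

Suppose that $N_B(P')\ne N_B(G)$, and let $f_t=(1-t)G+tP'$ for $0\le t\le1$. Simple zeros move continuously, and they stay real or non-real. Hence some $f_t$ vanishes identically, or has a multiple zero in one of the cells, or has distinct zeros $\bx,\bz,\bar\bz$ with $(\bx,\bz)\in\partial B$. In each case $f_t\in V_{Z'}$, where $Z'$ is within $2/H$ of some $Z\in\mathcal N$. By Lemma~\ref{interp},
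\[
\dist(G,V_Z)\ll H^{-1}\|f_t\|_{\mathcal D}+\|G-f_t\|_{\mathcal D}\ll\Lambda,
\]
so $E_Z$ occurs. Lemma~\ref{joint} now gives
\[
\E\big[|N_B(P')-N_B(G)|;\G\big]\le\sum_{Z\in\mathcal N}\E[N^{k+l};\G\cap E_Z]\ll\kappa_i/H.
\]
This proves the first estimate.

In the second estimate we may replace $P$ by $P'$ on $\G$, by Lemma~\ref{coup}(a). The exceptional event of Theorem~\ref{red} contributes $O(1/H)$, by H\"older's inequality with the fifth moment of $N_B$. Now let $x$ be a rational point of height $h\le H$, and add to $\mathcal D$ a cell centred at $x$. If $P'$ vanishes at $x$, then $E_{(x)}$ occurs by Lemma~\ref{interp}. Hence H\"older's inequality, Lemma~\ref{joint} and Theorem~\ref{red} give
\[
\E[N_B(P');\,\G,\ P'\in V_{(x)}]\ll H^{-1/4}(H^{-1}h^{-3})^{3/4}=H^{-1}h^{-9/4}.
\]
The sum over $x$ is $O(1/H)$. \qed

\subsection{Proof of Lemma~\ref{coup}}\label{s-coup}

We may assume that $v$ is real and $|v|\le1$. Let $\rd x$ denote a random rounding of $x\in\R$, made with fresh randomness:
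\[
\P[\rd x=y]=\Delta(x-y)\quad(y\in\Z),\qquad \Delta(u):=(1-|u|)_+ .
\]
Its mean is $x$. For $p<\infty$, Taylor's formula gives
\begin{equation}\label{round}
|\rd x|^p-|x|^p\ll(1+|x|)^{p-1},\qquad \E\big(|\rd x|^p-|x|^p\big)\ll(1+|x|)^{p-2}.
\end{equation}
Note that $\P[E]\ll|E|$ and $|E|\ge H^{-r}$ in (c). So the bound (c) holds for any term whose conditional $L^q$-norm given $\xi$ is $O(1)$. It also holds for any \emph{negligible} term, by which we mean one whose $L^{q'}$-norm is $O(H^{-1/20})$ for every fixed $q'$. To see this, split according to whether its modulus exceeds $1$.

\medskip
{\bf The case $p=\infty$.} Let $A_j=\lfloor Q/w_j\rfloor$ and $x_j=(A_j+\frac12)w_j\xi_j/Q$. Let $a_j'=\rd{x_j}$, with the values $\pm(A_j+1)$ replaced by $\pm A_j$. Then $a'$ is uniform on $\I(Q)$. We take $\G$ to be the whole space, so only (c) needs proof.

The term $\langle x-\xi,v\rangle$ equals $\langle\xi,v'\rangle/H$ with $|v'|\ll1$, and Lemma~\ref{box} applies. Put $R_j=\E[a'_j-x_j\mid\xi]$. Given $\xi$, the variables $a'_j-x_j-R_j$ are independent, centred and bounded, so their contribution has bounded conditional moments. The $R_j$ are independent, symmetric, bounded by $1$, and non-zero with probability $O(1/H)$. Hence
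\[
\E e^{\lambda\langle R,v\rangle}\le\exp(CH^{-1}\cosh\lambda).
\]
Taking $\lambda=\log H$ gives $\P[|\langle R,v\rangle|>u]\ll H^{-u}$. Splitting at $u=r+1$ proves (c).

\medskip
{\bf The case $p<\infty$.} Let $L=H^\eta$, where $\eta=\eta(p)>0$ is small. The exponents in $L^{O(1)}$ depend only on $p$. Fix an integer $m_0$, large in terms of $p,q,r,\eta$, and put $\gamma=m_0/p$.

Order the indices as $0,n,1,n-1,\dots$. Let $I$ consist of the last $m_0$ of them (of all of them if $n<m_0$), and let $J$ consist of the others. The density of $\xi_J$ is proportional to $(Q^p-S)_+^\gamma$. Let $\varpi$ be the probability measure on $\Z^J$ proportional to the same function. Since $F_0^I(t)\asymp(1+t)^\gamma$, \eqref{crude} shows that $\varpi$ is at most a constant times the law of $a_J$. So the upper bounds of Lemma~\ref{basic} apply to $\varpi$.

Steps 1 and 2 construct $a'_J$ with law $\varpi$, and are omitted if $J$ is empty. They exploit the second-order accuracy of~\eqref{ratio} for $\gamma\ge1$. Step 3 constructs $a_I'$.

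\smallskip
{\it Step 1.} This step is performed only if $n\ge H^{1/3}$. We define $a'_j$ one coordinate at a time, in the manner of the Knothe--Rosenblatt rearrangement, until $\lfloor H^{1/8}\rfloor$ indices of $J$ remain.

Suppose that $m$ indices of $J$ remain, and that $j$ is the first of them. Let $t$ and $\tilde t$ be $Q^p$ minus the value of $S$ on the earlier coordinates of $a'$ and of $\xi$ respectively. Put
\[
h=(t/m)^{1/p},\qquad x=(t/\tilde t)^{1/p}\xi_j.
\]
Given the past, $x$ has a density $g(y)$ proportional to $(t-|w_jy|^p)_+^{(m-1)/p+\gamma}$. The required conditional law of $a'_j$ is proportional to $F^{J'}_\gamma(t-|w_jy|^p)$, where $J'$ is the set of later indices in $J$. We form $\rd x$, and obtain $a'_j$ from it by the monotone (quantile) coupling of the two laws on $\Z$.

Call the step \emph{good} if $cH\le h\le HL$, $\tilde t\asymp mH^p$ and $|x|\le hL$. A step is bad with probability $O(H^{-A})$ for every fixed $A$. Indeed, $\tilde t/Q^p$ has a beta distribution, which also gives $\|1/\tilde t\|_{q'}\ll1/(mH^p)$. Next, $\|t\|_{q'}\ll mH^p$ by Lemma~\ref{basic}. Finally, $h<cH$ forces half of the $m$ remaining coordinates of $a'$ to be $O(cH)$, which has probability $O(2^{-m})$ if $c$ is small.

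Assume the good bounds on $h$. By~\eqref{ratio}, for $|y|\le hL^2$ the required probability of $y$ is $g(y)(1+O(L^{O(1)}H^{-2}))$. Outside this range both laws have mass $O(\exp(-cL^{2p}))$. This can be absorbed below, since $g(y)\ge\exp(-CL^p)$ for $|y|\le2hL$.

The difference $\P[\rd x=y]-g(y)$ is bounded by the variation of $g'$ on $[y-1,y+1]$. The total variation of $g'$ is $O(h^{-2})$, and $|g''|\ll L^{O(1)}h^{-2}g$ on $[h/2,2hL^2]$. Hence, for integers $1\le y\le2hL$,
\[
\P[a'_j\ge y]-\P[\rd x\ge y]\ll L^{O(1)}H^{-2}\int_y^\infty g\ll L^{O(1)}H^{-1}g(y),
\]
where the last inequality uses the log-concavity of $g$. Both laws are symmetric, and both give mass $\asymp g(y)$ to $y$ and to its neighbours. Therefore, at a good step,
\begin{equation}\label{step}
|a'_j-\rd x|\le1,\qquad \P[a'_j\ne\rd x\mid\text{past},\xi]\ll L^{O(1)}H^{-1}.
\end{equation}

We next compare $t$ and $\tilde t$. Let $e=|w_ja'_j|^p-|w_jx|^p$. The next values $t',\tilde t'$ satisfy
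\[
t'/\tilde t'=t/\tilde t-e/\tilde t'.
\]
Restricted to good steps, the increment $e/\tilde t'$ is $O(L^{O(1)}/(mH))$. By~\eqref{round} and~\eqref{step}, after integration over $x$, its conditional mean given the past is $O(L^{O(1)}/(mH^2))$. Restricted to bad steps, it has $L^{q'}$-norm $O(H^{-3}/m)$ by H\"older's inequality. Summing the increments and applying Azuma's inequality to the martingale part, we obtain, as long as $m\ge nH^{-4}$,
\begin{equation}\label{drift}
\|t/\tilde t-1\|_{q'}\ll L^{O(1)}\big(H^{-1}m^{-1/2}+H^{-2}\log H\big)\ll H^{-1-1/20}.
\end{equation}

Write $a'_j-\xi_j=M_j+R_j$, where $M_j=a'_j-x-\E[a'_j-x\mid\text{past},\xi]$ at good steps and $M_j=0$ at bad ones. Given $\xi$, the $M_j$ are bounded martingale differences. So $\sum v_jM_j$ has bounded conditional moments.

By~\eqref{step} and~\eqref{drift}, $\|R_j\|_{q'}\ll H^{-1/20}$ if $m\ge nH^{-4}$. For the remaining indices $\|R_j\|_{q'}\ll H$, and the sum of $v_j^2$ over them is $O(H^{-4})$ by~\eqref{adm}. The construction commutes with changing the sign of any one coordinate. So the signs of the $R_j$ are independent given their moduli, and Khintchine's inequality shows that $\sum v_jR_j$ is negligible. Thus the indices of Step 1 satisfy (c).

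\smallskip
{\it Step 2.} Let $J_1$ be the remaining part of $J$, so that $J_1=J$ if $n<H^{1/3}$. Let $m=|J_1|\le H^{1/3}$, and define $t,\tilde t,h$ as before. Put $x_j=(t/\tilde t)^{1/p}\xi_j$ for $j\in J_1\cup I$. Given the past, the density of $x_{J_1}$ and the required law of $a'_{J_1}$ are both proportional to $\psi=(t-S)_+^\gamma$.

Round the coordinates of $x_{J_1}$ independently. The law of the result is proportional to the convolution of $\psi$ with $\Delta$ in every variable. We claim that, if $h\gg H$, it is within $O(mh^{-2})$ of the required law in total variation.

Apply the $m$ convolutions one at a time. The $j$-th one changes the values on a line parallel to the $j$-th axis, in $l_1(\Z)$, by at most a constant times the variation of $\partial_j\psi$ on that line. This is $O((t-S(y))_+^{\gamma-1/p})$, where $y$ denotes the other coordinates. We must sum this over some coordinates of $y$ and integrate it over those already convolved, since $\sum_{i\in\Z}\Delta(i-u)=1$. The sums are bounded by integrals after increasing $t^{1/p}$ by $Km^{1/p}$. This costs a factor $(1+K/h)^{O(m)}=O(1)$. Evaluating the beta integrals gives
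\[
\int_{\R^{m-1}}(t-S)_+^{\gamma-1/p}\ll h^{-2}\int_{\R^m}\psi,
\]
which proves the claim.

Hence we can define $a'_{J_1}$ with the required law so that $a'_j=\rd{x_j}$ for all $j\in J_1$, outside an event of probability $O(H^{-5/3})$.

\smallskip
{\it Step 3.} Put
\[
\sigma^p=Q^p-S(a'_J),\qquad \tilde\sigma^p=Q^p-S(\xi_J),\qquad \sigma_1=(t/\tilde t)^{1/p}\tilde\sigma .
\]
The vector $\theta=\xi_I/\tilde\sigma$ is uniform in the unit ball of $\R^I$, and independent of $\xi_J$ and $a_J'$. Let $a'_I$ be the integer point nearest to $(\sigma+C_0)\theta$, where $C_0=Km_0$. Let $\mathcal A$ be the event $a'\in\I(Q)$.

Let $\mathcal H$ be the event on which all of the following hold:
\begin{itemize}
\item $a'_j=\rd{x_j}$ and $|\xi_j|\le HL$ for all $j\in J_1$;
\item $c\le t/\tilde t\le L^{O(1)}$ and $H/L\le\tilde\sigma\le HL$;
\item at most eight $j\in J_1$ have $|\xi_j|\le H^{1/2}$.
\end{itemize}
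By the preceding steps and Lemma~\ref{basic}, $\P[\mathcal H^c]\ll H^{-3/2}$. Here the lower bound on $\tilde\sigma$ uses $\tilde\sigma\ge\max_I|\xi_j|$ and the size of $m_0$. We set $\G=\mathcal A\cap\mathcal H$.

Let $e_j=|w_j\rd{x_j}|^p-|w_jx_j|^p$. On $\mathcal H$ we have $\sigma^p=\sigma_1^p-\sum_{J_1}e_j$, so
\begin{equation}\label{radius}
|\sigma-\sigma_1|\le\sigma_1^{1-p}\Big|\sum_{j\in J_1}e_j\Big|\ll mL^{O(1)}.
\end{equation}
In particular $\sigma\gg\tilde\sigma$ on $\mathcal H$. Also $|a'_j-x_j|\ll1+|\sigma-\sigma_1|$ for $j\in I$.

\smallskip
{\it Proof of (b).} On $\mathcal H\setminus\mathcal A$ we have $1-S(\theta)\ll1/\sigma\ll1/\tilde\sigma$. Let $\hat\xi=Q\xi/S(\xi)^{1/p}$. Then
\[
Q^p-S(\xi)=\tilde\sigma^p(1-S(\theta))\ll\tilde\sigma^{p-1}\ll\max_{j\in I}|\hat\xi_j|^{p-1}.
\]
The radial part of $\xi$ is independent of $\hat\xi$, and $\P[Q^p-S(\xi)\le u]\ll uH^{-p}$. So
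\[
\P[\mathcal H\setminus\mathcal A\mid\hat\xi]\ll H^{-p}\max_{j\in I}|\hat\xi_j|^{p-1},
\]
and the $L^2$-norm of the right-hand side is $O(1/H)$. Since $\phi(\xi)=\phi(\hat\xi)$, the Cauchy--Schwarz inequality handles $\mathcal H\setminus\mathcal A$. H\"older's inequality handles $\mathcal H^c$.

\smallskip
{\it Proof of (a).} The unit cube around any integer point of the ball of radius $\sigma$ in $\R^I$ lies in the ball of radius $\sigma+C_0$. Hence on $\mathcal A$ the law of $a'$ has density $c_*(\sigma/(\sigma+C_0))^{|I|}$ with respect to the law of $a$, for some constant $c_*$. Under the law of $a$, Lemma~\ref{basic} gives $\P[\sigma\le u]\ll((1+u)/H)^4$, so $\|\min(1,1/\sigma)\|_2\ll1/H$. By (b), $\P[\mathcal A]=1-O(1/H)$. It follows that $c_*=1+O(1/H)$. The density is therefore bounded, and within $O(1/H)$ of $1$ in $L^2$. Removing $\mathcal H^c$ by H\"older's inequality gives (a).

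\smallskip
{\it Proof of (c).} It remains to treat the indices in $J_1\cup I$, on the event $\mathcal H$.

Suppose that $n\ge H^{1/3}$. There are $O(H^{1/8})$ such indices, and $|v_j|\ll n^{-1/2}$ for all of them. By~\eqref{radius},
\[
\sum|v_j||a'_j-x_j|\ll n^{-1/2}H^{1/8}L^{O(1)}\ll1.
\]
Moreover, $\sum|v_j||x_j-\xi_j|\ll n^{-1/2}H^{9/8}L\,|t/\tilde t-1|$. This is negligible by~\eqref{drift} if $m\ge nH^{-4}$, and is $O(1)$ otherwise.

Suppose that $n<H^{1/3}$, so that $x=\xi$ and $\sigma_1=\tilde\sigma$. The sum $\sum_Jv_j(\rd{\xi_j}-\xi_j)$ has bounded conditional moments. By~\eqref{adm} and~\eqref{radius}, the indices in $I$ contribute
\[
O\Big(1+n^{-1/2}\tilde\sigma^{1-p}\Big|\sum_{j\in J}e_j\Big|\Big).
\]
This settles the case of empty $J$, so assume that $|I|=m_0$. The conditions on $\xi$ in $\mathcal H$ imply $\sum_J(1+|\xi_j|)^{p-2}\ll H^{p-1}$. Given $\xi$, the $e_j$ are independent. By~\eqref{round}, for such $\xi$ the conditional $L^q$-norm of $n^{-1/2}\tilde\sigma^{1-p}\sum e_j$ is at most a constant times
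\[
\Big(1+\frac1n\sum_{j\in J}|\xi_j/H|^{2p-2}\Big)^{1/2}\cdot\Big(\max_{j\in I}|\xi_j|/H\Big)^{1-p}.
\]
The $2q$-th power of the first factor has integral $O(|E|)$ over $E$, by Jensen's inequality and Lemma~\ref{box}. For the second factor, choose $m_0-r$ orthonormal vectors supported in $I$ and orthogonal to the directions of $E$. Lemma~\ref{box} gives
\[
\P\Big[E,\ \max_I|\xi_j|\le uH\Big]\ll u^{m_0-r}|E|.
\]
So the same bound holds for the second factor once $m_0>r+2q(p-1)$. The Cauchy--Schwarz inequality completes the proof. \qed

\section{Proof of Theorems~\ref{main} and~\ref{sharp}}\label{s7}

\subsection{Proof of Theorem~\ref{main}}

Put $\omega_d=\#\I(Q/d)/\#\I(Q)$. The union of the unit cubes centred at the points of $\I(R)$ lies between the balls of radii $R\pm\frac K2(n+1)^{1/p}$. Hence
\begin{equation}\label{omega}
(1/d-C/H)_+^{n+1}\le\omega_d\le(1/d+C/H)^{n+1}.
\end{equation}
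By M\"obius inversion and the second part of Theorem~\ref{zeros},
\[
\frac{2\Phi(Q,B)}{\#\I(Q)}=\sum_{d\le Q}\frac{\mu(d)}{\#\I(Q)}\sum_{f\in\I(Q/d)}N_B(f)+O\Big(\frac{\kappa(B)}H\Big).
\]

Let $H_1$ be a large constant such that Theorem~\ref{zeros} holds for $H\ge H_1$, and take $H_0$ large in terms of $H_1$. Since $Q\le(n+1)H$, the terms with $d>H/H_1$ contribute at most
\[
(n+1)H\cdot n^{k+l}(C/H)^{n+1}\ll1/H.
\]
For $d\le H/H_1$, Theorem~\ref{zeros} with $Q/d$ in place of $Q$ shows that the $d$-th term equals
\[
\mu(d)\,\omega_d\Big(\int_B\rho+O\big(d\,\kappa(B)/H\big)\Big).
\]
We have $\omega_1=1$. For $2\le d\le H/H_1$, \eqref{omega} gives
\[
\omega_d\le(1.1/d)^{n+1},\qquad \omega_d-d^{-n-1}\ll nH^{-1}(1.1/d)^n.
\]
Since $n\ge3$, the sums over $d\le H/H_1$ satisfy
\[
\sum d\,\omega_d\ll1,\qquad \sum\mu(d)\,\omega_d=\frac1{\zeta(n+1)}+O\Big(\frac1H\Big).
\]
Together with~\eqref{mass}, this proves~\eqref{eq-main}. \qed

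\subsection{Proof of Theorem~\ref{sharp}}

(i) By Lemma~\ref{basic}, $0$ is the most likely value of $a_0$, and $\E a_0^2\ll H^2$. So $\P[a_0=0]\gg1/H$. Polynomials with $a_0=0$ are degenerate, and therefore
\[
\frac{2\Phi(Q,\C_+)}{\#\I(Q)}\le\frac n2\Big(1-\frac cH\Big).
\]
By Lemma~\ref{mom}, $G$ has $O(\log n)$ real zeros on average, so $\int_{\C_+}\rho=n/2-O(\log n)$. It remains to note that $\zeta(n+1)=1+O(2^{-n})$, that $\kappa(\C_+)\ll n$, and that $n/H\ge\sqrt n$.

(ii) Non-zero roots of non-zero polynomials in $\I(Q)$ exceed $1/(Q+1)$ in modulus, so $\Phi(Q,B)=0$. On the other hand, $G$ changes sign on $B$ whenever $-1/(8K)<\xi_0<0$ and $\xi_1\ge Q/(2K)$. Hence $\int_B\rho\gg1/Q$, while $\kappa(B)\ll1$. \qed

\begin{thebibliography}{99}

\bibitem{BKK} L.~Bary-Soroker, D.~Koukoulopoulos, and G.~Kozma. Irreducibility of random polynomials: general measures. \emph{Invent. Math.} 233 (2023).

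\bibitem{BV} E.~Breuillard and P.~Varj\'u. Irreducibility of random polynomials of large degree. \emph{Acta Math.} 223 (2019).

\bibitem{CV} S.-J.~Chern and J.~Vaaler. The distribution of values of Mahler's measure. \emph{J. Reine Angew. Math.} 540 (2001).

\bibitem{DK} A.~Dubickas and S.~Konyagin. On the number of polynomials of bounded measure. \emph{Acta Arith.} 86 (1998).

\bibitem{GKZ1} F.~G\"otze, D.~Kaliada, and D.~Zaporozhets. Distribution of complex algebraic numbers. arXiv:1410.3623.

\bibitem{GKZ2} F.~G\"otze, D.~Kaliada, and D.~Zaporozhets. Correlations between real conjugate algebraic numbers. arXiv:1510.00536.

\bibitem{GKZ} F.~G\"otze, D.~Koleda, and D.~Zaporozhets. Joint distribution of conjugate algebraic numbers: a random polynomial approach. arXiv:1703.02289.

\bibitem{GG} R.~Grizzard and J.~Gunther. Slicing the stars: counting algebraic numbers, integers, and units by degree and height. arXiv:1609.08720.

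\bibitem{Kac} M.~Kac. On the average number of real roots of a random algebraic equation (II). \emph{Proc. London Math. Soc.} 50 (1949).

\bibitem{Ko} D.~Kaliada. On the density function of the distribution of real algebraic numbers. arXiv:1405.1627.

\bibitem{Kog} C.~Kogler. The Odlyzko--Poonen conjecture on irreducibility of random polynomials. arXiv:2609.26771.

\bibitem{Kon} S.~Konyagin. On the number of irreducible polynomials with $0,1$ coefficients. \emph{Acta Arith.} 88 (1999).

\bibitem{Ku} G.~Kuba. On the distribution of reducible polynomials. \emph{Math. Slovaca} 59 (2009).

\bibitem{LV} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30 (2007).

\bibitem{MV} D.~Masser and J.~Vaaler. Counting algebraic numbers with large height I. In \emph{Diophantine Approximation}, Springer, 2008.

\bibitem{TV} T.~Tao and V.~Vu. Local universality of zeroes of random polynomials. \emph{Int. Math. Res. Not.} (2015).

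\bibitem{vdW} B.~L.~van der Waerden. Die Seltenheit der reduziblen Gleichungen und der Gleichungen mit Affekt. \emph{Monatsh. Math. Phys.} 43 (1936).

\bibitem{Wo} R.~Wongkew. Volumes of tubular neighbourhoods of real algebraic varieties. \emph{Pacific J. Math.} 159 (1993).

\end{thebibliography}

\end{document}
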